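\documentclass[aps,pre,amsfonts,amssymb,amsmath,twocolumn]{revtex4-1}
\usepackage{amsthm}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CL}{\hat{\mathcal{L}}}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Phase Diffusion and Instability of Meandering Scroll Waves near Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scroll waves in chemical and cardiac media often meander, and their stability is commonly judged by the sign of the filament tension. We determine the long-wave spectrum of a straight meandering scroll in a general reaction-diffusion system, for all petal angles, assuming that the symmetry modes of the planar spiral are spectrally isolated. An exact sum rule ties the tension to the diffusion of the two phases of the meander pattern. At resonant meander, the two quantities have opposite poles. Unless the residue vanishes, thick scrolls are therefore unstable on both sides of the resonance: they buckle where the tension is negative and twist where it is positive. We obtain the growth rates, the critical thickness, and a separate criterion for the half-turn resonance of linear cores. The same residue explains why field-induced drift reverses at resonant meander.
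\end{abstract}

\maketitle

\textit{Introduction.}
Spiral waves and their three-dimensional counterparts, scroll waves, organize the activity of the Belousov-Zhabotinsky reaction and of fibrillating heart muscle \cite{Winfree,Gray}. Over wide parameter ranges they meander: the tip draws a flower whose successive petals differ by an angle $\chi$ \cite{Barkley}. Between flowers with inward and outward petals lies the resonant case $\chi=0$, where the tip follows a straight track on average. The linear cores of cardiac models \cite{FK} can lie near the other extreme, $\chi=\pi$.

A rigidly rotating scroll is described by the motion of its filament \cite{Keener}, and long bends of the filament decay or grow according to the sign of its tension \cite{BHZ}. Dierckx \textit{et al.}\ \cite{D17} derived the tension $\Gamma_1$ of a non-resonant meandering scroll and proposed the same stability test at small curvature. They also found that the flower locks to an applied field near $\chi=0$. They observed, but left unexplained, that the drift along the field reverses close to the resonance line. The planar drift theory was later extended to frames that remain usable at resonance \cite{D19}. However, a meandering scroll has two phases as well as a position, and the tension does not tell whether these phases stay synchronized along the filament.

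Transverse spectra have been analysed for rigidly rotating scrolls \cite{AM,HH}. The closest precursor of our work is due to Henry \cite{H04}. In a reduced model near the onset of meander, he found that the long-wave curvatures of the translation branch and of the damped meander branch have opposite resonant parts, and he attributed the drift reversal of rigid spirals to this resonance.

In this Letter, we prove a related balance for fully developed meander, starting from the reaction-diffusion equations. The partner of the tension is now a neutral mode, which no damping protects. Consequently, positive tension does not imply stability, and near resonance a thick straight scroll is generically unstable for either sign of $\Gamma_1$.

\textit{Methods.}
We consider
\begin{equation}
\dd_t\uu=\PP\Delta\uu+\FF(\uu), \label{rd}
\end{equation}
with smooth kinetics $\FF$ and a constant diagonal matrix $\PP\ge0$. A meandering spiral is a planar solution, bounded together with its gradient, that repeats after a time $T$ up to a rigid motion $\mathcal M$ with rotation angle $\chi\in[-\pi,\pi]$. We put $\Omega=2\pi/T$ and $\omega=\chi/T$.

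As $\chi\to0$, the centre of the flower recedes to infinity. We therefore use the finite-core frame of Ref.~\cite{D19}. Its origin $X$, written as a complex number, stays near the core. The origin and the orientation $\phi$ obey $\dot X=v\ee^{\ii\phi}$, $\dot\phi=\omega$, with constant $v$. At resonance, $v$ is the speed of the spontaneous drift. In frame coordinates $\rho=(\rho^1,\rho^2)$, the spiral $\UU(\rho,\psi)$ is $2\pi$-periodic in the meander phase $\psi=\Omega t$ and satisfies
\begin{equation}
\Omega\dd_\psi\UU=\PP\Delta\UU+\omega\dd_\theta\UU+v\dd_1\UU+\FF(\UU), \label{profile}
\end{equation}
where $\dd_\theta=\rho^1\dd_2-\rho^2\dd_1$.

Extending $\UU$ uniformly in $z$ gives the straight scroll. A perturbation $\ee^{\lambda t}\cos(kz)\,\ww(\rho,\psi)$, periodic in $\psi$, solves the linearized equation if
\begin{gather}
(\CL-k^2\PP)\ww=\lambda\ww, \label{evp}\\
\CL=\PP\Delta+\omega\dd_\theta+v\dd_1+\FF'(\UU)-\Omega\dd_\psi. \nonumber
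\end{gather}
We call $k$ unstable if there is an exponent with $\re\lambda>0$.

The symmetry modes are $\VV_1=-\dd_1\UU$, $\VV_2=-\dd_2\UU$, $\VV_3=-\dd_\theta\UU$ and $\VV_4=\dd_\psi\UU$. Differentiating Eq.~\eqref{profile}, with $[\dd_1,\dd_\theta]=\dd_2$ and $[\dd_2,\dd_\theta]=-\dd_1$, gives $\CL\VV_N=\sum_M(\Lambda_0)_{MN}\VV_M$, where
\begin{equation}
\Lambda_0=\begin{pmatrix}0&\omega&0&0\\-\omega&0&v&0\\0&0&0&0\\0&0&0&0\end{pmatrix}. \label{L0}
\end{equation}
This is the familiar action of the Euclidean group on its own modes \cite{SSW,D19}. The entry $v$ expresses that a turned spiral veers sideways.

Multiplication by $\ee^{-\ii n\psi}$ shifts an eigenvalue by $\ii n\Omega$. Symmetry thus supplies the eigenvalues $0,0,\pm\ii\omega$ modulo $\ii\Omega$. The translational ones meet each other, or zero, only at $\chi=0$ and $\chi=\pm\pi$.

We let $\CL$ act on functions for which $\ee^{-\eta|\rho|}\ww$ is square integrable in $(\rho,\psi)$, for some $\eta>0$. The pairing $\bb{\cdot}{\cdot}$ is the unweighted Hermitian integral over the plane, averaged over $\psi$. Elements of the dual space, the response functions (RFs) among them, are then exponentially localized. We make two assumptions.

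(H1) The four $\VV_N$ are independent and belong to this space. In some strip around the imaginary axis, the spectrum of $\CL$ consists only of the symmetry eigenvalues, and their generalized eigenspaces are spanned by the modes $\ee^{-\ii n\psi}\VV_N$.

(H2) When a parameter of the medium is varied, $\PP$, $T$, $\omega$, $v$, the modes and the RFs vary continuously. The resolvent of $\CL$ stays bounded on a contour around the eigenvalues under study.

These assumptions state precisely the spectral picture on which RF theory rests. The corresponding picture for rigid spirals is developed in Ref.~\cite{SS}, and localized RFs of modulated spirals have been computed in Ref.~\cite{MG}. We do not verify (H1) or (H2) for particular kinetics.

For $|\chi|<\pi$, let $\WW^M$ be the RFs of the eigenvalues $0,0,\pm\ii\omega$, with $\bb{\WW^M}{\VV_N}=\delta_{MN}$. Define the real overlap matrix and its trace,
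\begin{equation}
G_{MN}=\bb{\WW^M}{\PP\VV_N},\qquad S=\tr G. \label{G}
\end{equation}
Both stay finite at $\chi=0$. Appendix~\ref{app:red} shows that, for small $s=k^2$, the four exponents continuing $0,0,\pm\ii\omega$ are exactly the eigenvalues of a real matrix
\begin{equation}
\Lambda(s)=\Lambda_0-sH(s),\qquad H(s)=G+\OO(s). \label{red}
\end{equation}
The error bound is uniform through $\chi=0$.

\textit{Results.}
We begin with $0<|\chi|<\pi$. Rotation about the centre of the flower is the mode $\VV_3+(v/\omega)\VV_1$, which $\CL$ annihilates. If it replaces $\VV_3$ in the basis, then $\WW^1$ must be replaced by $\WW^1-(v/\omega)\WW^3$, and $\Lambda_0$ becomes block diagonal.

The eigenvalue $-\ii\omega$ is simple, with mode $\VV_-=\VV_1-\ii\VV_2$. Zero is double and semisimple. First-order perturbation theory for Eq.~\eqref{red} \cite{Kato} gives
\begin{equation}
\begin{split}
\lambda_{1,2}&=\mp\ii\omega-(\Gamma_1\pm\ii\Gamma_2)k^2+\OO(k^4),\\
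\lambda_{3,4}&=-d_{1,2}\,k^2+o(k^2),
\end{split}\label{branches}
\end{equation}
where $d_{1,2}$ are the eigenvalues of a matrix $D$. With
\begin{equation}
a=vG_{32},\qquad b=vG_{31}, \label{ab}
\end{equation}
the coefficients are
\begin{align}
\Gamma_1+\ii\Gamma_2&=\frac{G_{11}+G_{22}+\ii(G_{21}-G_{12})}{2}-\frac{b-\ii a}{2\omega}, \label{Gamma}\\
D&=\begin{pmatrix}G_{33}+b/\omega&G_{34}\\G_{43}+vG_{41}/\omega&G_{44}\end{pmatrix}. \label{D}
\end{align}
Here $\Gamma_{1,2}$ are the tensions of Ref.~\cite{D17}, with $\Gamma_1>0$ for a filament that straightens. The matrix $D$ governs the diffusion of the phases $(\phi,\psi)$ along the filament. It generalizes the twist diffusivity of a rigid scroll \cite{Keener}.

Adding the diagonal terms yields the \textit{Sum Rule}
\begin{equation}
2\Gamma_1+\tr D=S. \label{sum}
\end{equation}
Both $d_{1,2}$ have positive real parts exactly when $\tr D>0$ and $\det D>0$. Hence all four branches are damped at small $k\neq0$ if
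\begin{equation}
0<\Gamma_1<S/2\quad\text{and}\quad\det D>0, \label{window}
\end{equation}
and all small $k\ne0$ are unstable if one of these inequalities is strictly reversed. A tension that is too large therefore destabilizes the scroll, just as a negative one does.

If $b\neq0$, Eq.~\eqref{Gamma} shows that $\Gamma_1$ has a pole at resonance, while $S$ stays finite. The tension then leaves the window \eqref{window} on both sides. Where $\Gamma_1\to-\infty$, the filament buckles. Where $\Gamma_1\to+\infty$, one eigenvalue of $D$ is asymptotic to $b/\omega\simeq-2\Gamma_1$. The growing mode then turns the flower through a $z$-dependent angle, and the line of centres remains straight to leading order.

Expansion \eqref{branches} is not uniform as $\omega\to0$. It gives neither the width of the unstable band nor the behaviour at resonance. For these we need three further constants,
\begin{equation}
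\begin{gathered}
c=v\,\big([13|12]+[34|24]\big),\\
f=v\,[34|14],\qquad g=v\,[134|124],
\end{gathered}\label{cfg}
\end{equation}
where $[I|J]$ is the minor of $G$ with rows $I$ and columns $J$. Evaluate $S,a,b,c,f,g$ at resonance, and set $\eps=|\omega|+k^2$ and
\begin{equation}
\begin{gathered}
\ell_1=ck^2+b\omega,\qquad \ell_2=(Sa-c)k^2-b\omega,\\
\ell_3=gk^2+f\omega.
\end{gathered}\label{ell}
\end{equation}

Our main result is the following \textit{Resonance Theorem}. Let a family of spirals satisfying (H1) and (H2) pass through $\omega=0$, with $b\ne0$. Then:

(i) There are $\kappa_0,\omega_0>0$ such that, for $0<|\omega|<\omega_0$, every $k$ with $0<k^2<\kappa_0|\omega|$ is unstable.

(ii) As $m=|\omega|+|k|\to0$, the four exponents lie within $o(m)$ of zero and of the three roots of
\begin{equation}
\lambda^3+(\omega^2+ak^2)\lambda+b\,\omega k^2=0. \label{cubic}
\end{equation}

(iii) Fix $\tau>0$, let $\eps$ be sufficiently small, and let $k\ne0$. All four exponents are damped if $S>0$ and $\min_j\ell_j>\tau\eps$. At least one grows if $S<0$ or $\min_j\ell_j<-\tau\eps$.

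To prove this, write $\det(\lambda-\Lambda)=\lambda^4+p_1\lambda^3+p_2\lambda^2+p_3\lambda+p_4$. Appendix~\ref{app:poly} gives, as $\eps\to0$,
\begin{equation}
\begin{aligned}
p_1&=s\,[S+o(1)],& p_2&=\omega^2+s\,[a+o(1)],\\
p_3&=s\,[\ell_1+o(\eps)],& p_4&=s^2[\ell_3+o(\eps)].
\end{aligned}\label{p}
\end{equation}
Since $\omega^2=o(\eps)$, it follows that
\begin{equation}
q\equiv p_1p_2-p_3=s\,[\ell_2+o(\eps)]. \label{q}
\end{equation}

Suppose that no root has positive real part. The quartic is then a product of two real factors $\lambda^2+\alpha_j\lambda+\beta_j$ with $\alpha_j,\beta_j\ge0$. Thus $p_1,p_3,p_4\ge0$, and
\[
q=\alpha_1\beta_1+\alpha_2\beta_2+\alpha_1\alpha_2(\alpha_1+\alpha_2)\ge0 .
\]
By Eqs.~\eqref{p} and \eqref{q}, this excludes $S<0$ and $\ell_j<-\tau\eps$, which proves the second half of (iii).

For the first half we use the Routh-Hurwitz criterion \cite{Gantmacher}: all roots have negative real parts if $p_1$, $q$, $p_4$ and $p_3q-p_1^2p_4$ are positive. The first three are positive by Eqs.~\eqref{p} and \eqref{q}. So is the last, because $p_3q\ge s^2\tau^2\eps^2/4$ while $p_1^2p_4=\OO(s^2\eps^3)$.

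For (i), choose $\kappa_0\in(0,1]$ with $\kappa_0\max(|c|,|Sa-c|)\le|b|/2$. The term $b\omega$ enters $\ell_1$ and $\ell_2$ with opposite signs. For $k^2<\kappa_0|\omega|$, one of them is therefore at most $-|b\omega|/2<-|b|\eps/4$, and (iii) applies.

Finally, Eq.~\eqref{p} gives $p_1=o(m)$, $p_2=\omega^2+as+o(m^2)$, $p_3=b\omega s+o(m^3)$ and $p_4=o(m^4)$. After rescaling $\lambda$ by $m$, statement (ii) follows from the uniform continuity of roots on bounded sets of coefficients. \qed

Equation \eqref{cubic} shows the mechanism. Its roots sum to zero, and for $\omega k\ne0$ it has a nonzero real root, so some root lies in the right half-plane. At fixed $k/|\omega|$, the growth rate is thus of order $|\omega|$, the precession rate of the flower. If $a>0$ and $k/|\omega|$ is then taken large, the rate approaches $|b\omega|/a$ on the side of positive tension and half of that on the other side. At $\omega=0$, two of the exponents are $\pm\sqrt{-a}\,k+o(k)$. A resonant filament hence carries travelling bending waves if $a>0$, and is unstable at first order in $k$ if $a<0$.

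A slab of thickness $L$ with no-flux faces admits $k=n\pi/L$. By (i), it is unstable whenever $L>\pi/\sqrt{\kappa_0|\omega|}$. Statement (iii) sharpens this, and there are two generic cases.

First, suppose that $S$, $c$, $Sa-c$ and $g$ are all positive. Solving $\ell_j>0$ shows that the unstable band ends at $k^2\simeq\kappa|\omega|$, where, with $\sigma=\sgn\omega$,
\begin{equation}
\kappa=\max\Big\{-\frac{\sigma b}{c},\ \frac{\sigma b}{Sa-c},\ -\frac{\sigma f}{g}\Big\}>0. \label{kappa}
\end{equation}
The long-wave instability then sets in at the critical thickness
\begin{equation}
L_c\simeq\frac{\pi}{\sqrt{\kappa|\omega|}}\qquad(\omega\to0). \label{Lc}
\end{equation}
Second, suppose that one of these four numbers is negative. Then (iii) provides a fixed interval $k_1/2\le k\le k_1$ that is unstable for all small $|\omega|$, including $\omega=0$. Every slab with $L\ge\pi/k_1$ has a mode in this interval, so the critical thickness stays bounded.

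The instability persists in the nonlinear equation. Suppose that the planar spiral is stable, in the weak sense that bounded linear perturbations grow more slowly than any exponential. Appendix~\ref{app:nl} proves that, in an unstable slab, arbitrarily small perturbations carry the solution of Eq.~\eqref{rd} a fixed distance away from all $z$-independent states.

We now turn to the remaining resonance, where $\delta=\omega-\Omega/2$ is small and may have either sign. Here we can place the origin at the centre of the flower, so that $v=0$. The phase branches are still governed by $D$, but $\VV_-$ is now nearly degenerate with $J\VV_-$, where $J\ww=\ee^{\ii\psi}\overline{\ww}$.

The antilinear involution $J$ commutes with $\PP$ and with $\CL+\ii\Omega/2$. Apply Appendix~\ref{app:red} to a small circle around $-\ii\Omega/2$, with basis $\VV_-$, $J\VV_-$. The reduced matrix of $\CL+\ii\Omega/2-s\PP$ is
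\[
\begin{pmatrix}-\ii\delta-s\Gamma&-s\Gamma'\\-s\overline{\Gamma'}&\ii\delta-s\overline{\Gamma}\end{pmatrix}.
\]
Up to $\OO(s)$, the entries are $\Gamma=\Gamma_1+\ii\Gamma_2=\bb{\WW^-}{\PP\VV_-}$ and $\Gamma'=\bb{\WW^-}{\PP J\VV_-}$, where $\WW^-$ is the RF dual to $\VV_-$. Its eigenvalues give
\begin{equation}
\lambda=-\frac{\ii\Omega}{2}-\Gamma_1k^2\pm\sqrt{|\Gamma'|^2k^4-(\delta+\Gamma_2k^2)^2}. \label{half}
\end{equation}
This yields the \textit{Half-Turn Criterion}. If $\Gamma_1>|\Gamma'|$, long bends are damped for all small $\delta$. If $0<\Gamma_1<|\Gamma'|$, they grow in the wedge given to leading order by
\begin{equation}
|\delta+\Gamma_2k^2|<k^2\sqrt{|\Gamma'|^2-\Gamma_1^2}. \label{wedge}
\end{equation}
A linear core that precesses slowly thus has a direction-dependent tension, of which $\Gamma_1$ is only the mean.

Lastly, $a$ and $b$ can be measured in two dimensions. This step uses the formal first-order drift theory of Refs.~\cite{D17,D19}, and nothing above depends on it. Add to Eq.~\eqref{rd} the term $-E\PP\dd_x\uu$ with $E>0$, which mimics a filament curvature $E$. In the moving frame it equals $E\PP(\VV_1\cos\phi-\VV_2\sin\phi)$. Projecting on $\WW^3$ and averaging over $\psi$ gives, to leading order in $E$ and $\omega$,
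\begin{equation}
\dot\phi=\omega+\frac{E}{v}(b\cos\phi-a\sin\phi),\qquad \dot X=v\ee^{\ii\phi}. \label{adler}
\end{equation}
This is the locking equation of those papers. With $\vartheta=\phi+\arg(b+\ii a)$ and $\omega_c=E\sqrt{a^2+b^2}/v$, it takes Adler's form $\dot\vartheta=\omega+\omega_c\cos\vartheta$ \cite{Adler}.

For $|\omega|<\omega_c$, the stable fixed point has $\cos\vartheta=-\omega/\omega_c$ and $\sin\vartheta>0$. For $|\omega|>\omega_c$, the mean of $\dot\vartheta$ is $\nu=\sigma\sqrt{\omega^2-\omega_c^2}$ and the mean of $\sin\vartheta$ vanishes. Putting $\nu=\ii\sqrt{\omega_c^2-\omega^2}$ in the locked range, we obtain the mean drift in both regimes:
\begin{equation}
V_\parallel+\ii V_\perp=v\,\frac{b-\ii a}{\sqrt{a^2+b^2}}\;\frac{\nu-\omega}{\omega_c}. \label{drift}
\end{equation}
For $|\omega|\gg\omega_c$ this reduces to $E$ times the pole term in Eq.~\eqref{Gamma}. At $\omega=0$ it gives
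\begin{equation}
a+\ii b=\frac{\omega_c}{E}\,(V_\parallel+\ii V_\perp). \label{measure}
\end{equation}
Our hypothesis $b\ne0$ therefore says that the locked resonant spiral drifts with a component across the field.

When $b\ne0$, the parallel velocity in Eq.~\eqref{drift} has exactly one zero, at
\begin{equation}
\omega=\frac{Ea}{v}\,\sgn b. \label{zero}
\end{equation}
This zero lies inside the Arnold tongue and tends to the resonance line as $E\to0$, which accounts for the observation in Ref.~\cite{D17}. The argument does not exclude further zeros at finite $\omega$, so it is compatible with the Luo-Rudy counterexample \cite{AP} noted there.

\textit{Discussion.}
The tension is one of several coefficients that decide whether a meandering scroll stays straight. The long-wave test is Eq.~\eqref{window}, supplemented at the two resonances by Eqs.~\eqref{ell} and \eqref{wedge}. The failure of the sign test is a linear effect. It occurs at arbitrarily small curvature, below the threshold for phase-locking. It does require unequal diffusivities: if $\PP$ is a multiple of the identity, so is $G$, and $a=b=0$.

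Published data indicate that $b\ne0$ in Barkley's model. A reversal of $V_\parallel$ close to the resonance line points, by Eq.~\eqref{zero}, to $|a|\ll|b|$. The values $\Gamma_1=-3.97$ and $\Gamma_2=0.70$ at $|\omega|=0.08$, measured for inward petals \cite{D17,D19}, are consistent with this. Just across the resonance, we therefore expect large rings to shrink rapidly while thick straight scrolls twist spontaneously. We have not tested this prediction numerically.

Our analysis leaves two questions open. It does not control short waves, which may destabilize slabs thinner than $L_c$. Nor does it determine whether the instability saturates or leads to scroll wave turbulence.

\appendix

\section{Reduction to the symmetry modes\label{app:red}}

For each $s$, the linearized equation in the moving frame defines a $T$-periodic evolution on the weighted space of functions of $\rho$. We understand $\CL-s\PP$ as the generator of the associated evolution semigroup on periodic functions of $\psi$ \cite{CL}. It is a closed operator, and $\PP$ is a bounded perturbation. The argument below is Kato's reduction \cite{Kato}, with attention to uniformity.

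Let a contour $\mathcal C$ enclose a group of symmetry eigenvalues and no other spectrum, and let $\|(\lambda-\CL)^{-1}\|\le K$ on $\mathcal C$. For $|s|\le1/(2K\|\PP\|)$, the Neumann series shows that
\[
\Pi(s)=\frac1{2\pi\ii}\oint_{\mathcal C}(\lambda-\CL+s\PP)^{-1}\,\mathrm d\lambda
\]
is an analytic projection of constant rank. Its derivatives are bounded in terms of $K$, $\|\PP\|$ and the length of $\mathcal C$. By (H1), $\Pi(0)\ww=\sum_M\VV_M\bb{\WW^M}{\ww}$, where the sum runs over the enclosed modes.

Differentiating $\Pi^2=\Pi$ gives $\Pi(0)\Pi'(0)\Pi(0)=0$. Therefore
\[
B_{MN}\equiv\bb{\WW^M}{\Pi(s)\VV_N}=\delta_{MN}+\OO(s^2),
\]
and the vectors $\Pi(s)\VV_N$ form a basis of the range of $\Pi(s)$. Let $\Lambda(s)$ be the matrix of $\CL-s\PP$ in this basis. Its eigenvalues are the whole spectrum inside $\mathcal C$.

Since $\Pi(0)$ commutes with $\CL$, pairing $(\CL-s\PP)\Pi(s)\VV_N$ with $\WW^M$ gives
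\[
(B\Lambda)_{MN}=(\Lambda_0B)_{MN}-s\bb{\WW^M}{\PP\,\Pi(s)\VV_N}.
\]
Hence $\Lambda=\Lambda_0-sG+\OO(s^2)$. The constants depend only on the bounds above and on the norms of $\Lambda_0$, $\VV_N$ and $\WW^M$. By (H2) they are uniform in the parameter. In particular, no separation between the enclosed eigenvalues is needed.

If $\mathcal C$ is symmetric about the real axis and $s$ is real, $\Pi(s)$ commutes with complex conjugation, so $\Lambda$ is real. For a circle centred at $-\ii\Omega/2$, $\Pi(s)$ commutes with $J$ instead. This gives the form of the matrix preceding Eq.~\eqref{half}.

\section{The characteristic polynomial near resonance\label{app:poly}}

The coefficient $p_j$ is the sum of the principal minors of order $j$ of
\[
-\Lambda=\begin{pmatrix}
sH_{11}&sH_{12}-\omega&sH_{13}&sH_{14}\\
sH_{21}+\omega&sH_{22}&sH_{23}-v&sH_{24}\\
sH_{31}&sH_{32}&sH_{33}&sH_{34}\\
sH_{41}&sH_{42}&sH_{43}&sH_{44}
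\end{pmatrix}.
\]
Clearly $p_1=s\tr H$. Every other minor is affine in the explicit entry $-v$. Without that entry, all elements are $\OO(\eps)$, and those in rows 3 and 4 are $\OO(s)$. The parts of $p_2$, $p_3$ and $p_4$ that do not contain $v$ are thus $\omega^2+\OO(s\eps)$, $\OO(s\eps^2)$ and $\OO(s^2\eps^2)$, respectively.

The entry $-v$ occurs in the minors with index sets $\{2,3\}$, $\{1,2,3\}$, $\{2,3,4\}$ and $\{1,2,3,4\}$. In each, it contributes $v$ times the minor left after deleting row 2 and column 3. With $[I|J]_H$ denoting minors of $H$, these contributions are, in the same order,
\begin{gather*}
vsH_{32},\qquad vs\big(\omega H_{31}+s[13|12]_H\big),\\
vs^2[34|24]_H,\qquad vs^2\big(\omega[34|14]_H+s[134|124]_H\big).
\end{gather*}
By Eq.~\eqref{red} and (H2), $H$ and $v$ tend to the resonant values of $G$ and $v$ as $\eps\to0$. Inserting definitions \eqref{ab}, \eqref{cfg} and \eqref{ell} gives Eq.~\eqref{p}.

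As a check, let $s\to0$ at fixed $\omega\ne0$. The exact minors then give $p_3/s\to\omega^2\tr D$ and $p_4/s^2\to\omega^2\det D$, in agreement with Eq.~\eqref{branches}.

\section{Nonlinear instability in a slab\label{app:nl}}

We adapt the standard instability argument for maps \cite{DHenry}. Let $\mathcal B$ be the space of bounded uniformly continuous fields on the slab, with the supremum norm. Equation~\eqref{rd} with no-flux conditions is locally well posed on $\mathcal B$.

Evolution over one period, followed by $\mathcal M^{-1}$, has the scroll as a fixed point. On perturbations this map is $x\mapsto Ax+Q(x)$, with $\|Q(x)\|\le C\|x\|^2$ for $\|x\|\le r_0$. The operator $A$ preserves both the $z$-independent fields $\mathcal B_0$ and the fields $\mathcal B_1$ with zero $z$-average. Planar stability means that its spectral radius on $\mathcal B_0$ is at most one. Let $r$ be its spectral radius on $\mathcal B_1$.

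We first show that $r>1$. Suppose that one of the exponents found above has $\re\lambda>0$ at $k=n\pi/L$, $n\ge1$. It is isolated and of finite multiplicity, so there is an adjoint eigenfunction $\WW$ in the dual space.

The operator $\exp[T(\CL-k^2\PP)]$ acts at each $\psi$ as the monodromy operator $A_k(\psi)$ started from that phase. Hence $A_k(\psi)^\dagger\WW(\psi)=\ee^{\bar\lambda T}\WW(\psi)$ for almost every $\psi$. Take as initial phase one such value with $\WW(\psi)\ne0$. Choose a real, smooth, compactly supported $\ww(\rho)$ whose planar pairing $\langle\WW|\ww\rangle$ is nonzero. As $\WW(\psi)$ is integrable,
\[
\ee^{jT\re\lambda}\,|\langle\WW|\ww\rangle|=|\langle\WW|A_k^j\ww\rangle|\le\|\WW\|_{L^1}\|A_k^j\ww\|_\infty .
\]
Since $A^j(\ww\cos kz)=(A_k^j\ww)\cos kz$, we get $r\ge\ee^{T\re\lambda}>1$. In particular, the growth is not an artefact of the weight.

A spectral value of modulus $r$ lies on the boundary of the spectrum and is therefore an approximate eigenvalue. For each $N$, take the real or imaginary part of a sufficiently accurate approximate unit eigenvector. This gives $y\in\mathcal B_1$ with
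\[
\|A^jy\|\le2r^j\quad(0\le j\le N),\qquad\|A^Ny\|\ge r^N/4 .
\]
Moreover, $\|A^j\|\le C_1r^{3j/2}$ on all of $\mathcal B$.

Start the nonlinear iteration at $x_0=\mu r^{-N}y$, with $0<\mu\le r_0/3$. If $\|x_i\|\le3\mu r^{i-N}$ for all $i<j\le N$, then
\begin{align*}
\|x_j-A^jx_0\|&\le9CC_1\mu^2\sum_{i<j}r^{3(j-1-i)/2}\,r^{2(i-N)}\\
&\le C_2\,\mu^2r^{2(j-N)},
\end{align*}
where $C_2$ does not depend on $N$. Fix $\mu\le1/(16C_2)$. The bound $\|x_j\|\le3\mu r^{j-N}$ then follows by induction, and $\|x_N-A^Nx_0\|\le\mu/16$.

A field in $\mathcal B_1$ is at least half its norm away from $\mathcal B_0$, because the $z$-average does not increase the norm. As $\|A^Nx_0\|\ge\mu/4$, the distance of $x_N$ from $\mathcal B_0$ is at least $\mu/8-\mu/16=\mu/16$. This bound is independent of $N$, whereas $\|x_0\|\to0$ as $N\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{Winfree} A.~T. Winfree, Science \textbf{181}, 937 (1973).
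\bibitem{Gray} R.~A. Gray, A.~M. Pertsov, and J. Jalife, Nature \textbf{392}, 75 (1998).
\bibitem{Barkley} D. Barkley, Phys. Rev. Lett. \textbf{72}, 164 (1994).
\bibitem{FK} F. Fenton and A. Karma, Chaos \textbf{8}, 20 (1998).
\bibitem{Keener} J.~P. Keener, Physica D \textbf{31}, 269 (1988).
\bibitem{BHZ} V.~N. Biktashev, A.~V. Holden, and H. Zhang, Phil. Trans. R. Soc. Lond. A \textbf{347}, 611 (1994).
\bibitem{D17} H. Dierckx, I.~V. Biktasheva, H. Verschelde, A.~V. Panfilov, and V.~N. Biktashev, Phys. Rev. Lett. \textbf{119}, 258101 (2017); arXiv:1607.03031.
\bibitem{D19} H. Dierckx, A.~V. Panfilov, H. Verschelde, V.~N. Biktashev, and I.~V. Biktasheva, Phys. Rev. E \textbf{99}, 022217 (2019); arXiv:1901.05530.
\bibitem{AM} I. Aranson and I. Mitkov, Phys. Rev. E \textbf{58}, 4556 (1998); arXiv:patt-sol/9809005.
\bibitem{HH} H. Henry and V. Hakim, Phys. Rev. E \textbf{65}, 046235 (2002).
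\bibitem{H04} H. Henry, Phys. Rev. E \textbf{70}, 026204 (2004); arXiv:cond-mat/0401588.
\bibitem{SSW} B. Sandstede, A. Scheel, and C. Wulff, J. Nonlinear Sci. \textbf{9}, 439 (1999).
\bibitem{SS} B. Sandstede and A. Scheel, \textit{Spiral Waves: Linear and Nonlinear Theory}, Mem. Amer. Math. Soc. \textbf{285} (2023); arXiv:2002.10352.
\bibitem{MG} C.~D. Marcotte and R.~O. Grigoriev, Chaos \textbf{26}, 093107 (2016); arXiv:1605.00115.
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chaps. II and VII.
\bibitem{Gantmacher} F.~R. Gantmacher, \textit{The Theory of Matrices}, Vol.~2 (Chelsea, 1959), Chap. XV.
\bibitem{Adler} R. Adler, Proc. IRE \textbf{34}, 351 (1946).
\bibitem{AP} S. Alonso and A.~V. Panfilov, Chaos \textbf{17}, 015102 (2007).
\bibitem{CL} C. Chicone and Y. Latushkin, \textit{Evolution Semigroups in Dynamical Systems and Differential Equations} (AMS, 1999).
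\bibitem{DHenry} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981), Sec.~5.1.
\end{thebibliography}

\end{document}
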